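# Rogue waves in the coupled Ablowitz–Ladik equations: classification and solutions of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rogue waves (RWs) of the self-focusing coupled Ablowitz–Ladik (AL) equations on a continuous-wave background. First, we prove that the generalized Darboux transformation produces all solutions whose $\ell^2$ distance from the background tends to zero in both time directions. No rate of decay, rationality or spectral condition is assumed. Then, we construct non-rational RWs of every height, which tend to the background uniformly in all directions of the space-time plane. Together these results show that convergence in $\ell^p$ forces a RW to be rational if $p\le2$, and does not if $p>2$.

**Rogue waves are often described as waves that appear from nowhere and disappear without a trace. In integrable lattices they are modeled by rational solutions, which are known in every order. This paper asks whether the description characterizes those solutions. For the AL lattice the answer depends on how the trace is measured. If it is measured by an energy, the rational solutions are the only RWs. If it is measured by the largest deviation from the background, there are further RWs, of infinite order and with continuously adjustable height.**

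## I. INTRODUCTION

Rogue waves [1] of the AL lattice [2] were found in low orders by Ankiewicz, Akhmediev and Soto-Crespo [3], and in all orders by Ohta and Yang [4]. Wen, Yan and Malomed [5] considered the coupled system

$$
\dot R_n=-i(1+|R_n|^2)(\bar S_n+\bar S_{n-1}),\qquad \dot S_n=i(1+|S_n|^2)(\bar R_{n+1}+\bar R_n). \tag{1}
$$

They generated higher-order RWs from a continuous wave (CW) of amplitude $c>0$ by a generalized Darboux transformation (DT), and simulated their response to noise. Later work includes the scalar generalized DT [6], a robust inverse scattering transform [7], periodic backgrounds [8] and defocusing systems [9].

These works construct RWs, but do not decide whether others exist. The closest classification known to us is that of Liu, Wei and Yang [10] for the Boussinesq equation. It assumes an algebraic rate of decay and uses the transform of Bilman and Miller [11]. Solutions of infinite order are known on the *zero* background, both for the nonlinear Schrödinger equation [12,13] and for the AL lattice [14].

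The elementary substitution

$$
R_n=ie^{2i(1+c^2)t}\,\bar q_{2n},\qquad S_n=ie^{-2i(1+c^2)t}\,q_{2n+1} \tag{2}
$$

makes system (1) equivalent to the scalar equation

$$
i\dot q_n=(1+|q_n|^2)(q_{n+1}+q_{n-1})-2(1+c^2)q_n, \tag{3}
$$

and turns the CW of Ref. [5] into $q\equiv c$. Our results therefore apply to both equations. We measure the distance from the CW, modulo its phase, by

$$
\mathcal E_p(t)=\sum_{n\in\mathbb Z}\Big(\big||q_n|^2-c^2\big|^p+|q_{n+1}-q_n|^p\Big). \tag{4}
$$

We prove two results.

- If $\mathcal E_2(t)\to0$ as $t\to\pm\infty$, then $q$ is a rational Darboux RW of finite order, up to a constant phase (Theorem 2).
- For every height greater than $c$ there is a non-rational solution of that height with $q_n(t)\to c$ as $|n|+|t|\to\infty$, and with $\mathcal E_p(t)\to0$ for all $p>2$ (Theorem 3).

Several tools are adapted from earlier work. The renormalized trace identity below is in the spirit of the perturbation determinants of Ref. [15]. Decay is extracted from a convolution inequality, as in Refs. [10,16]. The essential singularity used for Theorem 3 is modeled on Refs. [12–14].

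Section II treats the modulational instability, and Sec. III sets up the DT. The classification is proved in Sec. IV, and the RWs of infinite order are constructed in Sec. V. Section VI concludes.

## II. MODULATIONAL INSTABILITY OF CONTINUOUS WAVES

By a solution we mean one defined for all $t$ and bounded on $\mathbb Z\times[-\tau,\tau]$ for every $\tau$. The right-hand side of Eq. (3) equals

$$(1+|q_n|^2)(q_{n+1}-2q_n+q_{n-1})+2(|q_n|^2-c^2)q_n .$$

Gronwall's inequality shows that a solution is determined by its values at one time. It also shows that $\mathcal E_2$ is locally bounded if it is finite at one time.

Where $|q_n|$ is near $c$ and $q_{n+1}-q_n$ is small, we write $q_n=r_ne^{i\phi_n}$ and

$$
u_n=(\rho_n,v_n),\qquad \rho_n=\log\frac{1+r_n^2}{1+c^2},\qquad v_n=\phi_{n+1}-\phi_n .
$$

We denote the $\ell^2$ norm of $u$ by $\|u\|$; its square is comparable to $\mathcal E_2$. Equation (3) gives two conservation laws,

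$$
\dot\rho_n=J_n-J_{n-1},\qquad \dot v_n=\dot\phi_{n+1}-\dot\phi_n, \tag{5}
$$

with $J_n=2\,\mathrm{Im}(\bar q_nq_{n+1})$. Up to terms quadratic in $u_{n-1},u_n,u_{n+1}$,

$$
J_n=2c^2v_n,\qquad \dot\phi_n=-2(1+c^2)\rho_n-\frac{(1+c^2)^2}{2c^2}(\rho_{n+1}-2\rho_n+\rho_{n-1}). \tag{6}
$$

Let $\mathcal N(t)$ be the $\ell^1$ norm of the errors in Eq. (6). Then $\hat u(\theta)=\sum_nu_ne^{-in\theta}$ satisfies

$$\partial_t\hat u=\theta\,\mathcal B(\theta)\hat u+O(|\theta|\mathcal N).$$

Here $\mathcal B$ is smooth, and the eigenvalues $\pm\gamma$ of $\theta\mathcal B$ are given by

$$
\gamma^2=16(1+c^2)\sin^2\tfrac\theta2\,\big[c^2-(1+c^2)\sin^2\tfrac\theta2\big].
$$

Fix $\theta_0>0$ so small that $\mathcal B$ has distinct nonzero real eigenvalues for $|\theta|\le\theta_0$. Suppose that $\|u\|$ and $\mathcal N$ are bounded on $\mathbb R$. Integrating the growing mode from $+\infty$ and the decaying mode from $-\infty$, we obtain $b>0$ such that

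$$
|\hat u(\theta,t)|\le C\int_{\mathbb R}|\theta|e^{-b|\theta||t-t'|}\mathcal N(t')\,dt'\qquad\text{for a.e. }|\theta|\le\theta_0 . \tag{7}
$$

## III. GENERALIZED DARBOUX TRANSFORM

### A. The Lax pair and dressing

Equation (3) is the compatibility condition of $\psi_{n+1}=L_n\psi_n$ and $\dot\psi_n=V_n\psi_n$, where

$$
L_n=\begin{pmatrix}\lambda&q_n\\-\lambda\bar q_n&1\end{pmatrix},\qquad
V_n=-i\begin{pmatrix}\frac{(\lambda-1)^2}{2\lambda}+q_n\bar q_{n-1}-c^2&q_n-q_{n-1}/\lambda\\[2pt] \bar q_n-\lambda\bar q_{n-1}&c^2-\bar q_nq_{n-1}-\frac{(\lambda-1)^2}{2\lambda}\end{pmatrix}.
$$

For $q\equiv c$ these matrices are

$$
L^\circ=\tfrac12(\lambda+1+M^\circ),\qquad V^\circ=-\frac{i(\lambda-1)}{2\lambda}M^\circ,\qquad M^\circ=\begin{pmatrix}\lambda-1&2c\\-2c\lambda&1-\lambda\end{pmatrix}.
$$

We have $(M^\circ)^2=y^2I$, where

$$
y^2=(\lambda-1)^2-4c^2\lambda=(\lambda-\lambda_+)(\lambda-\lambda_-),\qquad \lambda_\pm=e^{\pm2\alpha},\quad c=\sinh\alpha .
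$$

The eigenvalues of $V^\circ$ are $\pm\omega$, with $\omega=-i(\lambda-1)y/(2\lambda)$.

Let $\sigma_j$ be the Pauli matrices and $\mathbb T$ the unit circle. The involution $X^\star(\lambda)=\sigma_2\overline{X(1/\bar\lambda)}\sigma_2$ is multiplicative, and

$$L_n^\star=\lambda^{-1}L_n,\qquad V_n^\star=V_n,\qquad (M^\circ)^\star=\lambda^{-1}M^\circ .$$

If $X^\star=X$, then $X$ is a multiple of a unitary matrix on $\mathbb T$.

Our main object is a traceless matrix $M_n(\lambda,t)$ satisfying

$$
M_{n+1}L_n=L_nM_n,\qquad \dot M_n=[V_n,M_n],\qquad M_n^2=y^2I. \tag{8}
$$

**Lemma 1.** *Suppose that the traceless matrices $M_n$ are holomorphic at $\lambda=0$, satisfy the first and third equations in (8), and have $(M_n)_{22}(0)\ne-1$. Then, with $\mu_n=2q_{n-1}\bar q_n-1-2c^2$,*

$$
M_n=\begin{pmatrix}-1&2q_{n-1}\\0&1\end{pmatrix}+\lambda\begin{pmatrix}-\mu_n&*\\-2\bar q_n&\mu_n\end{pmatrix}+O(\lambda^2). \tag{9}
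$$

*Proof.* At $\lambda=0$, the first column of the first equation gives $(M_n)_{21}=0$, so the diagonal is $(-1,1)$. The second column gives the entry $2q_{n-1}$. At order $\lambda$, the $(2,1)$ entry of that equation gives $-2\bar q_n$, and the third equation gives $\mu_n$. ∎

**Lemma 2.** *Let $T_n(\lambda,t)$ be smooth in $t$, holomorphic and invertible near $\lambda=0$, and let the second row of $T_n(0)$ be $(0,1)$. Suppose that*

$$\tilde L_n=T_{n+1}L^\circ T_n^{-1},\qquad \tilde V_n=(\dot T_n+T_nV^\circ)T_n^{-1}$$

*extend holomorphically to $\mathbb C\setminus\{0\}$, with $\tilde L_n^\star=\lambda^{-1}\tilde L_n$ and $\tilde V_n^\star=\tilde V_n$. Then they are the Lax matrices of*

$$
q_n=c\,(T_{n+1})_{11}(0)+(T_{n+1})_{12}(0). \tag{10}
$$

*Hence $q$ satisfies Eq. (3), and $M=TM^\circ T^{-1}$ satisfies Eqs. (8) and (9).*

*Proof.* We have $\tilde L_n(0)=L_n(0)$. By symmetry, $\tilde L_n$ is a polynomial of degree one and equals $L_n$. Thus Lemma 1 applies to $M$.

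Next, $\tilde V=\frac i2(\lambda^{-1}-1)M+\dot TT^{-1}$, and the second row of $\dot TT^{-1}$ vanishes at $0$. By Eq. (9), $\tilde V-V$ is holomorphic at $0$ and has zero second row there. By symmetry it is constant, and a $\star$-invariant constant with zero second row vanishes. ∎

### B. Rational rogue waves

Let $\mathcal G_N$ be the class of Darboux matrices of the form used in Ref. [5],

$$
T=\begin{pmatrix}A&B\\-B^\#&A^\#\end{pmatrix},\qquad f^\#(\lambda)=\lambda^N\overline{f(1/\bar\lambda)},
$$

where $A$ is a monic polynomial of degree $N$ and $\deg B<N$. Then $T^\star=\lambda^{-N}T$, $\mathcal G_N\mathcal G_{N'}\subset\mathcal G_{N+N'}$ and $M^\circ\in\mathcal G_1$.

Put $\epsilon=\lambda-\lambda_+$ and $e_1=(1,0)^{\mathrm T}$. For a complex polynomial $s(\lambda)$ of degree less than $N$, we require

$$
T_n\varphi_n=O(\epsilon^N),\qquad \varphi_n=(L^\circ)^ne^{tV^\circ}(I+sM^\circ)e_1 . \tag{11}
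$$

The following theorem is known in substance [4–7]. We prove it in the form needed below.

**Theorem 1.** *Condition (11) determines $T_n\in\mathcal G_N$ uniquely. Equation (10) then defines a solution $q^{N,s}$ that is rational in $(n,t)$ and obeys*

$$
|q^{N,s}_n(t)-c|\le C(1+|n|+|t|)^{-1}. \tag{12}
$$

*Proof. Solvability*—. Condition (11) is a square real-linear system for the coefficients of $A$ and $B$. Since $\varphi_n(\lambda_+)\neq0$, it makes $\det T$ divisible by $\epsilon^N$, and hence, by symmetry, by $y^{2N}$.

For the homogeneous system $\det T$ has degree less than $2N$, so it vanishes. On $\mathbb T$ we have $\det T=\lambda^N(|A|^2+|B|^2)$, so $T=0$. Thus (11) is uniquely solvable, and its solution has $\det T=A(0)y^{2N}$ with $A(0)\ne0$.

Modulo $\epsilon^N$, the columns of the adjugate $\operatorname{adj}T_n$ are multiples of $\varphi_n$. They are therefore annihilated by $T_{n+1}L^\circ$ and by $\dot T_n+T_nV^\circ$. So $\tilde L$ and $\tilde V$ are regular at $\lambda_+$, and by symmetry at $\lambda_-$. Lemma 2 applies.

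*Decay*—. Use $y$ as a local coordinate, and put $e(y)=(y+M^\circ)e_1$, so that $M^\circ e=ye$. Then

$$
2y\varphi_n=F(y)e(y)-F(-y)e(-y),\qquad F=\Big(\frac{\lambda+1+y}2\Big)^ne^{t\omega}(1+sy).
$$

The odd part of $\log F$ is $\Theta=\zeta y+O(y^3)$. Its Taylor coefficients are affine in $(n,t)$, and

$$
\zeta=\frac n{\lambda_++1}-\frac{i(\lambda_+-1)t}{2\lambda_+}+s(\lambda_+).
$$

Write $Te(y)=\sum_j f_jy^j$. Condition (11) says that $e^\Theta\sum_j f_jy^j$ contains no odd power below $y^{2N}$. This proves rationality.

Under the substitution $y=x/\zeta$, the series $\Theta$ tends coefficientwise to $x$ as $|n|+|t|\to\infty$. In this limit the $N$ equations can be solved for the first $N$ coefficients. Indeed, if $\deg P<N$, then $P(x)e^x-P(-x)e^{-x}$ solves a linear differential equation of order $2N$ with constant coefficients. It therefore vanishes to order $2N$ only if $P=0$.

Undoing the scaling, we find that for large $|\zeta|$ condition (11) reads

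$$f_i=\sum_{j=N}^{2N-1}O(|\zeta|^{-1})f_j,\qquad i<N .$$

This is an $O(|\zeta|^{-1})$ perturbation of the system $Te(y)=O(y^N)$, which is solved by $(M^\circ)^N$. That system is nonsingular by the argument above, because $\det(e(y),e(-y))=-4c\lambda y$ again forces $\det T=O(y^{2N})$. Hence $T=(M^\circ)^N+O(|\zeta|^{-1})$, which gives Eq. (12). ∎

## IV. CLASSIFICATION OF ROGUE WAVES

**Theorem 2.** *A solution of Eq. (3) satisfies $\mathcal E_2(t)\to0$ as $t\to\pm\infty$ if and only if $q=e^{i\phi}q^{N,s}$ for some real constant $\phi$, some $N\ge0$ and some $s$.*

Sufficiency follows from Eq. (12). For necessity, we construct a solution $M$ of Eq. (8), prove that it is rational in $\lambda$, and factor it into Darboux matrices.

Assume that $\mathcal E_2\to0$. Then $q$ and $\dot q$ are bounded, and $u_n(t)\to0$ as $|n|+|t|\to\infty$. In particular, $u$ is defined and small outside a rectangle $|n|\le n_0$, $|t|\le t_0$. Constants may depend on $q$. They are uniform for $\lambda$ in compact sets, unless marked by a subscript.

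### A. Construction of the matrix M

Divide $L_n$ by $\sqrt{\det L_n}$ and remove the trace of $V_n$. This gives an equivalent Lax pair. Put $G_n=e^{i\phi_n\sigma_3/2}$. In the variable $G_n^{-1}\psi_n$, the time matrix is $V^\circ+O(|u_{n-1}|+|u_n|+|u_{n+1}|)$. The space matrix is $\mathcal U(u_n)L^\circ/\sqrt{\det L^\circ}$, where

$$
\mathcal U(u)=e^{-iv\sigma_3/2}e^{i(\arctan r-\arctan c)\sigma_2}=I-\frac{iv}2\sigma_3+\frac{i\rho}{2c}\sigma_2+O(|u|^2)
$$

is unitary and independent of $\lambda$.

For a local branch of $y$, the matrix $E=I+M^\circ\sigma_3/y$ satisfies $M^\circ E=yE\sigma_3$. It is invertible for $\lambda\ne0,\lambda_\pm$. Near $\mathbb T$ it obeys $E^\star=E$, and near $\lambda_\pm$ it obeys $\|E\|\|E^{-1}\|=O(1/|y|)$. In the variable $E^{-1}G_n^{-1}\psi_n$, the space matrix becomes $K_n=K(u_n)$, where

$$
K(u)=E^{-1}\mathcal U(u)E\,e^{\kappa\sigma_3},\qquad e^{\pm\kappa}=\frac{\lambda+1\pm y}{2z\sqrt{1+c^2}},\qquad z^2=\lambda . \tag{13}
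$$

Put $g=|\mathrm{Re}\,\kappa|$ and $d=\big||\lambda|-1\big|$. Since $\cosh\kappa=(z+z^{-1})/(2\sqrt{1+c^2})$, the function $g$ vanishes exactly on $\mathbb T\cup[\lambda_-,\lambda_+]$. Taking imaginary parts gives

$$
g\ge C^{-1}d\,|\arg\lambda|,\qquad |\arg\lambda|\le\pi . \tag{14}
$$

**Lemma 3.** *For $\lambda\notin\mathbb T\cup\{0,\lambda_\pm\}$ there is a unique traceless solution of Eq. (8) with $G^{-1}MG\to M^\circ$ as $|n|+|t|\to\infty$. It is holomorphic in $\lambda$ and satisfies $M^\star=\lambda^{-1}M$. For large $|t|$ it extends holomorphically to $\lambda=0$ and satisfies Eq. (9).*

*Proof.* First let $g>0$, say $\mathrm{Re}\,\kappa>0$. For large $|t|$, the recursion $\psi_{n+1}=K_n\psi_n$ is a uniformly small perturbation of a hyperbolic diagonal one. Apply the contraction principle to the ratio of components, forwards and backwards in $n$. This gives invariant lines spanned by $(1,\eta_n)^{\mathrm T}$ and $(\eta_n',1)^{\mathrm T}$. The slopes are holomorphic in $\lambda$, and they are bounded by the convolution of $C_\lambda|u_n|$ with a two-sided decaying geometric sequence.

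Let $X_n$ project onto the first line along the second. Every bounded traceless solution of $Z_{n+1}=K_nZ_nK_n^{-1}$ is a multiple of $2X_n-I$. Define

$$
M_n=y\,G_nE(2X_n-I)E^{-1}G_n^{-1} \tag{15}
$$

at one large time, and extend it to all times by $\dot M=[V,M]$. Since $V^\circ$ commutes with $M^\circ$, we have $G^{-1}MG\to M^\circ$ as $|n|\to\infty$, locally uniformly in $t$. At every large $|t|$, the matrix $M$ is therefore the one produced by the contraction. This proves existence and uniqueness.

On $(\lambda_-,\lambda_+)\setminus\{1\}$ we have $\mathrm{Re}\,\omega\ne0$. Near these points the same argument works with $n$ and $t$ interchanged, starting from a line $n=\mathrm{const}$ far from the origin. By uniqueness, the two constructions agree and the symmetry holds.

Finally, $L^\circ(0)$ has eigenvalues $0$ and $1$. So the contraction, applied to the unnormalized matrices $G_{n+1}^{-1}L_nG_n$, works uniformly near $\lambda=0$, and Lemma 1 applies. ∎

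From now on we use Eq. (15) to define the rank-one projector $X_n$ in terms of $M_n$ and a local branch of $y$. It tends to $\Pi=\operatorname{diag}(1,0)$ as $|n|+|t|\to\infty$.

### B. The basic estimate

**Lemma 4.** *For $|t|>t_0$, $g>0$ and $\lambda$ in a compact subset of $\mathbb C\setminus\{0\}$,*

$$
0\le\log\|X_n(\lambda,t)\|\le C\,\frac{d^2}{|y|^2g}\,\|u(t)\|^2 . \tag{16}
$$

*Moreover, the phase $\phi_n(t)$ can be chosen single-valued outside the rectangle.*

*Proof.* We may assume $\mathrm{Re}\,\kappa>0$. Otherwise we interchange the two coordinates and use $\|I-X\|=\|X\|$. Let $\Lambda(u)$ be the differential of $\log|K_{11}(u)|$ at $u=0$. It is a real linear form in $(\rho,v)$, in which the coefficient of $v$ is $\frac12\mathrm{Im}[(\lambda-1)/y]$.

*A trace identity*—. Take a nonzero solution of the normalized Lax pair that is an eigenvector of $M$ with eigenvalue $y$. Denote it by $\psi_n$ in the frame of Eq. (13), and put

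$$\mathcal A_l(t)=\log\frac{|\psi_l|}{|\psi_{-l}|}-2lg .$$

As $l\to\infty$, we have $\partial_t\log|\psi_{\pm l}|\to\mathrm{Re}\,\omega$ locally uniformly in $t$. Hence $\mathcal A_l(t)-\mathcal A_l(t')\to0$ for any $t,t'$. By Eq. (5), the sum $\sum_{-l}^{l-1}\rho_n$ has the same property. So does $\sum_{-l}^{l-1}v_n$, provided that $t$ and $t'$ lie on the same side of $[-t_0,t_0]$.

For large $|t'|$, the first component of $\psi_n$ is multiplied at each step by $(K_n)_{11}+(K_n)_{12}\eta_n$, and $\|\eta\|\le C_\lambda\|u\|$. Therefore

$$\limsup_{l\to\infty}\Big|\mathcal A_l(t')-\sum_{-l}^{l-1}\Lambda(u_n(t'))\Big|\le C_\lambda\|u(t')\|^2 .$$

Letting $t'\to\pm\infty$, we obtain

$$
\lim_{l\to\infty}\Big[\mathcal A_l(t)-\sum_{-l}^{l-1}\Lambda(u_n(t))\Big]=0\qquad(|t|>t_0). \tag{17}
$$

Compare Eq. (17) at $t$ and $-t$, for some $\lambda$ with $\mathrm{Im}[(\lambda-1)/y]\ne0$. This gives $\sum_{-l}^{l-1}[v_n(t)-v_n(-t)]\to0$. Since also $\dot\phi_{\pm l}\to0$, the total change of phase around the rectangle is zero. This proves the last assertion.

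*The bound*—. Write $X_n=\psi_n\chi_n$, where the row vectors $\chi_n$ satisfy $\chi_n=\chi_{n+1}K_n$. For $|n|<l$,

$$
\|X_n\|=|\psi_n||\chi_n|\le\frac{|\psi_{-l}|}{|\psi_l|}\,\|X_l\|\prod_{-l}^{l-1}\|K_j\| .
$$

In view of Eq. (17) and $\|X_l\|\to1$, it suffices to show that

$$
\log\|K(u)\|\le g+\Lambda(u)+C\frac{d^2}{|y|^2g}|u|^2 . \tag{18}
$$

Since $\det K=1$,

$$
H(u):=\cosh(2\log\|K\|)=1+\tfrac12|K_{11}-\bar K_{22}|^2+\tfrac12|K_{12}+\bar K_{21}|^2 .
$$

On $\mathbb T$ we have $K(u)\in SU(2)$ for every $u$. Hence $K_{11}-\bar K_{22}$ and $K_{12}+\bar K_{21}$, together with their first two $u$-derivatives, are $O(d/|y|)$. It follows that

$$H(u)=\cosh2g+2\sinh(2g)\,\Lambda(u)+O(d^2|y|^{-2}|u|^2).$$

The convexity inequality $\cosh x\ge\cosh2g+(x-2g)\sinh2g$ now gives Eq. (18). ∎

### C. Removal of the continuous spectrum

We use the following mean value inequality (Ref. [17], Lemma 2; see Ref. [18] for the subharmonic form). If $h\ge0$ is subharmonic in a disc $\mathcal D$ centered at $\lambda_0$, then, with an absolute constant $C$,

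$$
h(\lambda_0)^{1/2}\le\frac C{|\mathcal D|}\int_{\mathcal D}h^{1/2}. \tag{19}
$$

**Lemma 5.** *The matrix $M$ extends holomorphically to $\mathbb C\setminus\{0,\lambda_\pm\}$. Locally uniformly on this set, for large $|t|$,*

$$
\sum_n\|X_n-\Pi\|^2\le C\|u(t)\|^2 . \tag{20}
$$

*Proof.* Let $|t|>t_0$. Near a point of $\mathbb T\setminus\{1\}$, Eqs. (14) and (16) give $\log\|X\|\le Cd$. A rank-one projector satisfies $\|X-X^\dagger\|^2=\|X\|^2-1$, so $X-X^\dagger\to0$ as $d\to0$. The symmetry of $M$ reads $X(1/\bar\lambda)=X(\lambda)^\dagger$. By Schwarz reflection, $X$ is holomorphic across $\mathbb T\setminus\{1\}$.

The point $\lambda=1$ is now an isolated singularity. Near it, the subharmonic function $\log\|X\|$ is at most $C|\lambda-1|/|\mathrm{Im}\,\lambda|$. Inequality (19), applied on discs of radius $|\lambda_0-1|/2$, shows that it is bounded. So this singularity is removable.

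By Eq. (14), $g^{-1/2}$ is locally integrable. Hence Eqs. (16) and (19) bound $X_n$ locally uniformly in $\lambda$, for all $n$ and $|t|>t_0$. Each off-diagonal entry $\beta_n$ of $X_n$ then satisfies $\beta_{n+1}=e^{\pm2\kappa}\beta_n+O(|u_n|)$, which gives $\|\beta\|\le C\|u\|/g$. Applying Eq. (19) to $(\sum_{|n|\le l}|\beta_n|^2)^{1/2}$ removes the factor $1/g$.

Finally, $X_{11}(1-X_{11})=X_{12}X_{21}$ is small for large $|t|$. By continuity in $\lambda$, the entry $X_{11}$ is near $1$. This gives Eq. (20). ∎

**Lemma 6.** *As $|t|\to\infty$,*

$$
\|u(t)\|=O(|t|^{-3/2}),\qquad \sup_n|u_n(t)|=O(t^{-2}). \tag{21}
$$

*Proof. Short waves*—. Let $\beta_n=(X_n)_{12}$. Expanding $X_{n+1}=K_nX_nK_n^{-1}$, we find

$$
y\,(\beta_{n+1}-e^{2\kappa}\beta_n)=-icv_n-\frac{\sqrt{1+c^2}}{2c}(z-z^{-1})e^\kappa\rho_n+\delta_n(z).
$$

The remainder $\delta_n$ is holomorphic in $z$, and Eq. (20) gives $\sum_n|\delta_n|\le C\|u\|^2$.

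For $\theta_0\le|\theta|\le\pi$, take $\kappa=i\theta/2$. This value is attained at both roots $z,z^{-1}$ of

$$z+z^{-1}=2\sqrt{1+c^2}\cos(\theta/2).$$

At these roots, $y=2\sqrt{1+c^2}\,z\sinh\kappa$ is bounded away from zero. Multiply the recursion by $e^{-in\theta}$ and sum. The left-hand side telescopes, so for a.e. $\theta$ and for both roots,

$$
ic\,\hat v(\theta)+\frac{\sqrt{1+c^2}}{2c}(z-z^{-1})e^{i\theta/2}\hat\rho(\theta)=\sum_n\delta_n(z)e^{-in\theta}.
$$

The roots merge only at $z=1$. Near that point they lie on one branch of $\kappa$, and by Cauchy's estimate the right-hand side is Lipschitz in $z$ with constant $C\|u\|^2$. Subtracting and adding the two equations yields, for large $|t|$,

$$
|\hat u(\theta,t)|\le C\|u(t)\|^2\qquad(\theta_0\le|\theta|\le\pi). \tag{22}
$$

*Long waves*—. By Lemma 4 we can extend $\phi_n(t)$ into the rectangle as a $C^1$ function of $t$, with no requirement that it equal $\arg q_n$ there. Then Eq. (5) holds everywhere. With $f(t)=\|u(t)\|$, we have $\mathcal N\le Cf^2$ outside a bounded time interval, and $\mathcal N$ is bounded inside it. Thus Eq. (7) applies.

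Put $k(t)=(1+|t|)^{-3/2}$. On $[-\theta_0,\theta_0]$, the function $|\theta|e^{-b|\theta||t|}$ has $L^2$ norm $O(k)$ and $L^1$ norm $O(k^{4/3})$. Equations (7) and (22) therefore give

$$
f\le C(k+k*f^2+f^2),\qquad \sup_n|u_n|\le C(k^{4/3}+k^{4/3}*f^2+f^2).
$$

Since $f\to0$, for any $\varepsilon>0$ the first inequality implies

$$f\le C_\varepsilon k+C\varepsilon(k*f+f).$$

We have $k*k\le Ck$ and $k\in L^1$. So for each $\delta>0$, the finite number $a=\sup f/(k+\delta)$ satisfies $a\le C_\varepsilon+C'\varepsilon a$, with constants independent of $\delta$. Fix $\varepsilon$ small and let $\delta\to0$. This gives $f=O(k)$, and the second inequality completes the proof. ∎

### D. Reconstruction of the Darboux matrix

*The singularities are poles*—. Fix a large time $t_1$. Near $\lambda_+$ we may use $\kappa$ as a local coordinate in place of $y$, with $|\kappa|$ comparable to $|y|$. Given a small $\kappa_0\ne0$, take $t=1/|\kappa_0|$.

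On the disc $|\kappa-\kappa_0|<|\kappa_0|/2$, Eqs. (16) and (21) give

$$\log\|X\|\le C|\kappa_0|/|\mathrm{Re}\,\kappa| .$$

By Eq. (19), $X$ is bounded at $\kappa_0$ by a constant independent of $\kappa_0$. By Eq. (15), so is $M$ at this time.

For $t_1\le t\le1/|\kappa_0|$, Eq. (21) shows that the time matrix in the variable $G^{-1}\psi$ is $V^\circ(\lambda_+)+O(t^{-2})$. The matrix $V^\circ(\lambda_+)$ is nilpotent. In a basis that makes it strictly upper triangular, the vector $(\psi^{(1)},t\psi^{(2)})$ solves a system with coefficients $O(1/t)$. So the propagator and its inverse grow at most as a power of $t$.

It follows that $\|M_0(\lambda,t_1)\|\le C|\lambda-\lambda_+|^{-C}$. By Lemmas 3 and 5 and the symmetry, $M:=M_0(\cdot,t_1)$ is rational. Its only finite poles are at $\lambda_\pm$, and they have a common order $N\ge0$.

*Factorization*—. Suppose $N\ge1$. Since $M^2=y^2I$, the leading coefficient of $M$ at $\lambda_+$ is nilpotent. Let $\xi$ span its kernel. In a basis beginning with $\xi$, the $(1,2)$ entry of $M$ has a pole of order exactly $N$, and the diagonal entries are $O(\epsilon^{1-N})$. Because $\det M=-y^2$, the $(2,1)$ entry is $O(\epsilon^{2-N})$.

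As in Theorem 1, there is $D\in\mathcal G_1$ with $D(\lambda_+)\xi=0$ and $\det D=ay^2$. Here $a=D_{11}(0)$ is real and nonzero, so $a^{-1}\operatorname{adj}D\in\mathcal G_1$. In the chosen basis, $D$ equals $\operatorname{diag}(\epsilon,1)$ multiplied on the left by a locally invertible holomorphic matrix. Hence $DMD^{-1}$ has poles of order $N-1$. It keeps the symmetry of $M$ and its triangular form at $\lambda=0$.

After $N$ steps we obtain

$$M=TM'T^{-1},\qquad T\in\mathcal G_N,\qquad \det T=\mathrm{const}\cdot y^{2N},$$

where $M'$ has no finite poles. Its symmetry and its form at $0$ force

$$
M'=\begin{pmatrix}\lambda-1&2b\\-2\bar b\lambda&1-\lambda\end{pmatrix},\qquad |b|=c . \tag{23}
$$

Multiplying $q$ by a constant phase, we may assume $M'=M^\circ$.

*Identification*—. The pole of $M$ has order exactly $N$. So some column $\varphi$ of $\operatorname{adj}T$ has $M^\circ\varphi\ne0$ at $\lambda_+$, and this column satisfies $T\varphi=O(\epsilon^N)$. Near $\lambda_+$, write

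$$e^{-t_1V^\circ}\varphi=(a_1+a_2M^\circ)e_1$$

with holomorphic scalars $a_1,a_2$. Then $a_1(\lambda_+)\neq0$. If $s$ is the Taylor polynomial of $a_2/a_1$ modulo $\epsilon^N$, then $T$ solves Eq. (11) at $(n,t)=(0,t_1)$.

Thus $q$ and $q^{N,s}$ have the same matrix $M_0(\cdot,t_1)$. By Eq. (9), $M_n$ determines $q_{n-1}$ and $q_n$, and hence $M_{n\pm1}$. The two solutions therefore agree at time $t_1$, and so at all times. This proves Theorem 2. ∎

*Dynamical behavior*—. The simulations of Ref. [5] distinguish tightly and loosely bound RWs over finite time windows. Over infinite times, the following statement holds for both kinds.

**Corollary.** *Let a solution $\tilde q$ differ from $q^{N,s}$, at some time, by a nonzero sequence that decays faster than every power of $|n|$. Then the energy $\mathcal E_2$ of $\tilde q$ fails to tend to zero in at least one time direction.*

Otherwise Theorem 2 would make this sequence a rational function of $n$, and it would vanish identically.

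## V. ROGUE WAVES OF INFINITE ORDER

**Theorem 3.** *For every $m>0$, Eq. (3) has a solution with the following properties.*

1. *$\max_{n,t}|q_n(t)|=\sinh(\alpha+m)$, where $c=\sinh\alpha$.*
2. *$q_n(t)\to c$ as $|n|+|t|\to\infty$.*
3. *$\mathcal E_2$ is bounded on $\mathbb R$. Consequently, $\mathcal E_p(t)\to0$ as $t\to\pm\infty$ for every $p>2$.*
4. *$q_n(0)$ is not a rational function of $n$.*

### A. Construction and height

Put

$$
w=\frac{1-\lambda}{1+\lambda},\qquad \Xi=\frac{\sigma_1+c\sigma_3}{\sqrt{1+c^2}} .
$$

Then $\Xi^2=I$, and $\Xi$ anticommutes with $M^\circ$ for all $\lambda$. In a punctured neighborhood of $\lambda=-1$, define

$$
\mathcal J=\Psi e^{mw\Xi/2}\Psi^{-1},\qquad \Psi=\exp\big[(n\kappa+t\omega)M^\circ/y\big].
$$

We have $\det\mathcal J=1$ and $\mathcal J^\star=\mathcal J$. We seek a matrix $Y$, holomorphic on the Riemann sphere except at $-1$, such that $Y(1)=I$ and $Y\mathcal J^{-1}$ is holomorphic at $-1$.

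Solvability follows from the standard vanishing argument [19]. Suppose that a row vector $\chi$ solves the same problem with $\chi(1)=0$. Then $\chi(\lambda)\chi(1/\bar\lambda)^\dagger$ is holomorphic on the whole sphere, hence zero. It equals $|\chi|^2$ on $\mathbb T$, so $\chi=0$. Since $\det\mathcal J=1$, the partial indices of the Birkhoff factorization vanish. Thus $Y$ exists, is unique, and depends analytically on $t$. Moreover, $\det Y=1$ and $Y^\star=Y$.

In the unit disc, $e^{-mw/2}Y$ is bounded, and its boundary values have norm one except at $-1$. The maximum principle and the symmetry give, for all $n$, $t$ and $\lambda\ne-1$,

$$
\|Y^{\pm1}\|\le e^{m|\mathrm{Re}\,w|/2}. \tag{24}
$$

Now multiply $Y$ on the left by the matrix $U_n(t)\in SU(2)$ that makes $Y(0)$ upper triangular with positive diagonal. We keep the name $Y$. Near $-1$,

$$
Y\Psi=Q\,e^{mw\Xi/2}, \tag{25}
$$

with $Q$ holomorphic and invertible. Hence $T=Y/Y_{22}(0)$ satisfies the hypotheses of Lemma 2. We obtain a bounded solution $q$, with $M=YM^\circ Y^{-1}$.

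Taking determinants in $L_n=T_{n+1}L^\circ T_n^{-1}$ gives

$$e^{\rho_n}=(T_{n+1})_{11}(0)/(T_n)_{11}(0).$$

By Eq. (24), the sum of $\rho_n$ over any interval is therefore at most $2m$ in modulus.

By Eq. (9), $\|M_n(0)\|=\exp(\operatorname{arsinh}|q_{n-1}|)$. By Eq. (24), this norm is at most $e^{m+\alpha}$. At $n=t=0$ we have explicitly

$$
Y=Ue^{mw\Xi/2},\qquad M=Ue^{mw\Xi}M^\circ U^{-1}. \tag{26}
$$

Since $M^\circ(0)M^\circ(0)^\dagger=e^{2\alpha\Xi}$, the bound is attained there. This proves property 1.

### B. Localization in space and time

Take a vector $\mathbf a\ne0$ with $\Xi\mathbf a=\mathbf a$, and let $W$ have columns $(I\pm M^\circ/y)\mathbf a$. Near $-1$, the matrix $W$ is invertible, with $M^\circ W=yW\sigma_3$ and $\Xi W=W\sigma_1$. Equation (25) becomes

$$YWe^{(n\kappa+t\omega)\sigma_3}=QWe^{mw\sigma_1/2}.$$

Take the logarithmic derivative in $\lambda$, denoted by a prime. It follows that

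$$
(\lambda+1)^2\Big[Y'Y^{-1}+YW'W^{-1}Y^{-1}+(n\kappa'+t\omega')\frac My\Big] \tag{27}
$$

is holomorphic in a fixed disc around $-1$.

Let $(n_j,t_j)\to\infty$. By Eq. (24), we may pass to a subsequence along which $Y\to Y_\infty$ locally uniformly away from $-1$. We may also assume that the direction of $(n_j,t_j)$ tends to a unit vector $(\nu_1,\nu_2)$. Put $M_\infty=Y_\infty M^\circ Y_\infty^{-1}$.

Divide expression (27) by $|(n_j,t_j)|$. It then converges uniformly on a circle around $-1$, and hence inside that circle. Therefore

$$(\lambda+1)^2(\nu_1\kappa'+\nu_2\omega')M_\infty/y$$

is holomorphic at $-1$. The scalar factor is not identically zero, because $\omega$ is a nonconstant algebraic function and $\kappa$ is not algebraic. So $M_\infty$ is meromorphic at $-1$. It is bounded on $\mathbb T$, where $Y_\infty$ is unitary, so it is holomorphic at $-1$.

Thus $M_\infty$ has the form (23). That is, $M_\infty=GM^\circ G^{-1}$ with $G=e^{i\phi\sigma_3/2}$, and $q_{n_j-1}(t_j)\to ce^{i\phi}$. It remains to show that $e^{i\phi}=1$.

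*The limiting phase*—. The matrix $G^{-1}Y_\infty$ commutes with $M^\circ$. Its eigenvalue $\tau$ is holomorphic and nonzero on the compact Riemann surface of $y$, apart from the two points over $-1$. Interchanging the sheets replaces $\tau$ by $1/\tau$.

By Eq. (24), $\big|\log|\tau|\big|\le m|\mathrm{Re}\,w|/2$. This harmonic function is $O(1/|\lambda+1|)$ and vanishes on $\mathbb T$. Its singular part over $-1$ is therefore a real multiple of $\mathrm{Re}\,w$.

Since $y(-1)$ is real, there is a real $b$ such that

$$\log|\tau|-b\,\mathrm{Re}\,\frac{y}{\lambda+1}$$

is harmonic on the whole surface. It is odd under the interchange of sheets, so it vanishes. As $\tau=\pm1$ at a branch point, we conclude that $\tau=\pm\exp[by/(\lambda+1)]$.

At $\lambda=0$ this eigenvalue is real. But $G^{-1}Y_\infty(0)$ is triangular, and its diagonal entries are positive multiples of $e^{\mp i\phi/2}$. Hence $e^{i\phi}=1$.

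This proves property 2. It also shows that $M\to M^\circ$ as $|n|+|t|\to\infty$, locally uniformly away from $-1$. The last step relies on placing the singularity at $\lambda=-1$. This point corresponds to the staggered lattice mode $\theta=\pi$.

### C. Boundedness of the energy

Let $\Gamma$ be the circle $|\lambda+1|=\delta$, with $\delta$ small. Take $|t|$ so large that $\phi_n$, $u_n$ and $X_n-\Pi$ (on $\Gamma$) are small for all $n$. Below, $C$ is independent of $\delta$.

Outside $\Gamma$, the matrix $M_n$ is a polynomial of degree one plus the Cauchy integral over $\Gamma$ of $M_n-G_nM^\circ G_n^{-1}$. By Eq. (9) and the symmetry,

$$\lim_{\lambda\to\infty}\frac{M_n}{\lambda}=\begin{pmatrix}1&0\\-2\bar q_{n-1}&-1\end{pmatrix}.$$

Comparing this with $M_n'(0)$ in Eq. (9) gives

$$|q_n-q_{n-1}|+|q_{n-1}\bar q_n-c^2|\le C\int_\Gamma\|X_n-\Pi\|\,|d\lambda| .$$

Hence

$$
|u_{n-1}|^2\le C\delta\int_\Gamma\|X_n-\Pi\|^2\,|d\lambda| . \tag{28}
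$$

For the opposite estimate, fix $\lambda\in\Gamma\setminus\mathbb T$, say with $\mathrm{Re}\,\kappa>0$. Near $-1$, the quantities $g$ and $d$ are comparable. Since $K$ is unitary on $\mathbb T$, the coefficients of $\Lambda$ are $O(d)$. For the same reason, $K^\dagger K-e^{2g\sigma_3}=O(d|u|)$, and the $(1,1)$ entry of this difference is $2e^{2g}\Lambda(u)+O(d|u|^2)$. Every unit vector $\psi$ therefore satisfies

$$
\log|K(u)\psi|\le g+\Lambda(u)-C^{-1}d\,|\psi^{(2)}|^2+Cd\,|u|^2 . \tag{29}
$$

The first column $\psi_n$ of $E^{-1}G_n^{-1}Y_nE\,e^{n\kappa\sigma_3}$ solves $\psi_{n+1}=K_n\psi_n$ and spans the range of $X_n$. By Eq. (24), $\big|\log|\psi_n|-ng\big|\le C_\delta d$. The partial sums of $\rho_n$ and $v_n$ are bounded, so those of $\Lambda(u_n)$ are $O(d)$.

Apply Eq. (29) to $\psi_n/|\psi_n|$, sum over $|n|\le l$, and divide by $d$. This bounds the sum of the squared slopes of the range of $X_n$. The same argument, applied to the second column and to $K_n^{-1}$, bounds the slopes of its kernel. Together they give

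$$
\sum_{|n|\le l}\|X_n-\Pi\|^2\le C_\delta+C\sum_{|n|\le l}|u_n|^2 .
$$

Combining this with Eq. (28), we obtain

$$\sum_{|n|\le l}|u_n|^2\le C'_\delta+C\delta^2\sum_{|n|\le l}|u_n|^2 .$$

Fix $\delta$ small and let $l\to\infty$. Then $\mathcal E_2$ is bounded for large $|t|$, and by Sec. II it is bounded for all $t$. For $p>2$, property 2 now gives $\mathcal E_p\to0$. This proves property 3.

### D. Non-rationality

Suppose that $q_n(0)$ is rational in $n$. Then $q_n(0)=c+a/n+O(n^{-2})$. The partial sums of $\rho_n$ are bounded, so $\mathrm{Re}\,a=0$ and $u_n(0)=O(n^{-2})$.

For $\lambda$ near $-1$ in the closed unit disc, the usual Volterra series now converges uniformly. It gives a nonzero solution of the spatial Lax equation that is continuous in $\lambda$ and, for $|\lambda|<1$, is subdominant as $n\to+\infty$. For $|\lambda|<1$ this solution spans an eigenline of $M$. That eigenline must therefore have a limit as $\lambda\to-1$ along $\mathbb T$.

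However, by Eq. (26), the eigenlines at $n=t=0$ are spanned by

$$U\big(e^{mw/2}\mathbf a\pm e^{-mw/2}M^\circ\mathbf a/y\big).$$

The vectors $\mathbf a$ and $M^\circ\mathbf a$ are independent, and $e^{mw}$ rotates infinitely often as $\lambda\to-1$ along $\mathbb T$. So neither line has a limit. This contradiction proves property 4 and completes the proof of Theorem 3. ∎

## VI. CONCLUSION

For the focusing AL lattice, and equivalently for the coupled system (1), the rational Darboux RWs are exactly the solutions whose energy $\mathcal E_2$ tends to zero in both time directions. The same is true with $\mathcal E_p$ for $1<p\le2$, because $\mathcal E_p\to0$ implies $\mathcal E_2\to0$, and Eq. (12) gives the converse. For every $p>2$ the statement fails. There are non-rational RWs of every height that tend to the CW in all space-time directions and have bounded energy.

We have not classified all solutions that tend to the CW pointwise. Whether the only additional ones come from a singularity at $\lambda=-1$ is left open.
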